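\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BP}{\textsc{Bin Packing}}
\newcommand{\IP}{\textsc{IP}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wtwo}{\mathrm{W[2]}}
\newcommand{\one}{\mathbf{1}}

\title{A $2^{\Omega(2^d)}$ Lower Bound for High-Multiplicity Bin Packing\\ from $\FPT\neq\Wtwo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
High-multiplicity \BP{} with $d$ item sizes can be solved in time $2^{2^{O(d)}}|I|^{O(1)}$. Jansen, Ohnesorge and Pirotton ruled out time $|I|^{2^{o(d)}}$ under the Exponential Time Hypothesis (ETH).

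We raise this lower bound and weaken its hypothesis: unless $\FPT=\Wtwo$, no algorithm runs in time $2^{o(2^d)}|I|^{O(1)}$. The proof is a polynomial-time reduction that turns any standard-form integer program with $n$ variables into a \BP{} instance with $\lceil\log_2 n\rceil+12$ item sizes. Its main step doubles the number of configurations at the price of a single item size.

The reduction extends to any number $k$ of bins. For $2\le k\le 2^{(1-\varepsilon)d}$, it makes \BP{} equivalent to integer programming with $\Theta(kd)$ variables, so the running time $2^{O(kd)}|I|^{O(1)}$ is optimal unless $\FPT=\Wtwo$. It also shows that the support bound $2^d$ of Eisenbrand and Shmonin is tight for \BP{} up to a constant factor.
\end{abstract}

\section{Introduction}

We study \BP{} when there are few distinct item sizes and all numbers are written in binary.

\begin{definition}[\BP]
An instance $I$ consists of a capacity $B\in\ZZ_{>0}$, distinct sizes $s_1,\dots,s_d\in\{1,\dots,B\}$ and multiplicities $a\in\ZZ_{\ge0}^d$. A \emph{configuration} is a vector $c\in\ZZ_{\ge0}^d$ with $s^\intercal c\le B$. The items \emph{fit into $k$ bins} if $a$ is a sum of $k$ configurations. The task is to find the least such $k$. We write $|I|$ for the encoding length.
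\end{definition}

Eisenbrand and Shmonin~\cite{ES} proved that some optimal packing uses at most $2^d$ distinct configurations. Goemans and Rothvoss~\cite{GR} solved the problem in time $|I|^{2^{O(d)}}$, and Koana and Kumabe~\cite{KK} recently showed that it is fixed-parameter tractable in $d$. Jansen, Ohnesorge and Schumacher~\cite{JOS} improved the running time to $2^{2^{O(d)}}|I|^{O(1)}$. Their algorithm solves $2^{O(d^22^d)}$ integer programs with $O(d2^d)$ integer variables each.

The first doubly exponential lower bound in this area is due to Kowalik et al.~\cite{KLMPS}. It concerns integer cones of polytopes with exponentially many facets, whereas the configurations of a \BP{} instance are cut out by $d+1$ inequalities. Jansen, Pirotton and Tutas showed that optimal packings can need $2^{\Omega(d)}$ distinct configurations; the latest version of that construction~\cite{JOPT} forces $2^r$ configurations with $12r+5$ sizes. Building on it, Jansen, Ohnesorge and Pirotton~\cite{JOP} proved that \BP{} has no $|I|^{2^{o(d)}}$-time algorithm unless ETH fails. Here ETH states that, for some $\delta>0$, \textsc{3-SAT} with $n$ variables cannot be solved in time $2^{\delta n}$. As observed in~\cite{JOS}, the assumption $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$ already excludes time $2^{2^{o(d)}}|I|^{O(1)}$.

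These bounds do not exclude a running time such as $2^{2^{d/2}}|I|^{O(1)}$, and they do not describe the role of the number of bins. There is also reason to avoid ETH, since a recent preprint~\cite{OAI} announces that it is false. We neither use nor assess that claim. We compare \BP{} directly with the following problem.

\begin{definition}[\IP]
Given an integer matrix $A$ with $n$ columns, an integer vector $b$ and an integer $U\ge1$, decide whether $Az=b$ has a solution $z\in\{0,\dots,U\}^n$. We write $L$ for the encoding length.
\end{definition}

The bound $U$ is no restriction, because a feasible system $Az=b$, $z\in\ZZ_{\ge0}^n$ has a solution of polynomial encoding length~\cite{Sch}. By a recent result~\cite{SE}, integer programs with $n$ variables can be solved deterministically in time $2^{O(n)}L^{O(1)}$.

\subsection{Our Contribution}

Our main result removes the unspecified constant from the top exponent of the lower bound.

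\begin{theorem}\label{thm:main}
\BP{} with $d$ item sizes cannot be solved
\begin{enumerate}
\item[(a)] in time $2^{o(2^d)}|I|^{O(1)}$, unless $\FPT=\Wtwo$;
\item[(b)] in time $|I|^{o(2^d/d)}$, unless ETH fails.
\end{enumerate}
\end{theorem}

Part (b) contains the theorem of~\cite{JOP}. The hypothesis of part (a) is weaker than ETH: ETH implies $\FPT\ne\mathrm{W[1]}$, which implies $\FPT\neq\Wtwo$~\cite{Cyg}, and we know of no proof of either converse. Both parts follow from a reduction that needs no hypothesis.

\begin{theorem}\label{thm:red}
Given an \IP{} instance with $n$ variables and integers $r\ge0$, $m\ge1$ with $n\le m2^r$, one can compute in time $(Lm2^r)^{O(1)}$ a \BP{} instance with
\[
d=m+r+11
\]
item sizes that fits into $k=2^{r+1}$ bins if and only if the \IP{} instance is feasible.
\end{theorem}

For $m=1$ this gives $d=\lceil\log n\rceil+12$. Larger values of $m$ trade bins for sizes. To state the consequence, call an integer function $\kappa(d)$, $d\ge13$, \emph{admissible} if it is computable in time $d^{O(1)}$ and
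\[
2\le\kappa(d)\le2^{d-12},\qquad \kappa(d)\le\kappa(d+1)\le2\kappa(d).
\]
The problem $\kappa$-\BP{} asks whether an instance with $d$ sizes fits into $k=\kappa(d)$ bins.

\begin{theorem}\label{thm:range}
Let $\kappa$ be admissible.
\begin{enumerate}
\item[(a)] If $\kappa$-\BP{} can be solved in time $2^{o(k(d-\log k))}|I|^{O(1)}$, then \IP{} can be solved in time $2^{o(n)}L^{O(1)}$, and $\FPT=\Wtwo$.
\item[(b)] Suppose that $\kappa(d)\le2^{(1-\varepsilon)d}$ for some $\varepsilon>0$ and all large $d$. Then $\kappa$-\BP{} can be solved in time $2^{O(kd)}|I|^{O(1)}$. It can be solved in time $2^{o(kd)}|I|^{O(1)}$ if and only if \IP{} can be solved in time $2^{o(n)}L^{O(1)}$.
\end{enumerate}
\end{theorem}

The same construction determines the worst-case support up to a constant factor.

\begin{corollary}\label{cor:support}
For every $d\ge12$ there is an instance with $d$ item sizes in which every optimal packing uses $2^{d-11}$ distinct configurations.
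\end{corollary}

We do not obtain an algorithm with running time $2^{O(2^d)}|I|^{O(1)}$. So when the number of bins is unrestricted, a factor polynomial in $d$ still separates the exponents of the upper and lower bounds. Proposition~\ref{prop:limit} shows that reductions of our type cannot narrow this gap.

The plan of the reduction comes from~\cite{JOP,JOPT}: design an integer linear program (ILP) with prescribed solutions, aggregate it into one knapsack equation, and choose the multiplicities so that all bins are full. Using two bins per piece of the input also follows~\cite{JOP}. The savings come from three steps.

First, we show that only the inequalities of the ILP cost item sizes, one each, while variables and congruences are free (Lemma~\ref{lem:agg}). The proof uses a perturbation in the spirit of Paz and Schnorr~\cite{PS}. Second, we replace the solution set by two copies of itself, at very different scales, using one more inequality (Lemma~\ref{lem:double}). This is the main new step. It reuses both sides of a binary split, as does the description of $\{0,1\}^r$ by $r+1$ inequalities of Kaibel and Weltge~\cite{KW}. Third, after $r$ doublings the scales are so far apart that six further inequalities attach arbitrary data to all $2^r$ copies.

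\section{Preliminaries}

Logarithms have base two. We write $[n]=\{1,\dots,n\}$ and $[n]_0=\{0,\dots,n-1\}$, and $\one$ for the all-ones vector. As is customary in parameterized complexity~\cite{FG}, little-$o$ terms in running times are effective. We use the standard polynomial-time algorithms for linear programming and the Hermite normal form~\cite{Sch}.

The following fact will be used several times. It is proved by reducing modulo $M$ repeatedly.
\begin{equation}\label{eq:digits}
\text{If $\delta_0,\dots,\delta_\rho\in\ZZ$, $|\delta_j|<M$ for $j<\rho$, and $\textstyle\sum_{j}\delta_jM^j=0$, then all $\delta_j$ vanish.}
\end{equation}

\begin{lemma}\label{lem:single}
In polynomial time, an \IP{} instance can be transformed into an equivalent instance $w^\intercal z=\tau$, $z\in\{0,\dots,U\}^n$, with a single equation, the same $n$, and $w\ge0$.
\end{lemma}
\begin{proof}
Let $M=1+\max_i(U\|A_i\|_1+|b_i|)$, where $A_i$ is the $i$-th row of $A$. By~\eqref{eq:digits}, on the box the system is equivalent to $\sum_iM^{i-1}(A_iz-b_i)=0$. Replace $z_j$ by $U-z_j$ whenever its coefficient is negative.
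\end{proof}

The link to $\Wtwo$ is the next lemma. Its proof uses the shifting constraints of~\cite{JOPT} and stores a table in one integer, as in~\cite{JOP}. We use the table to multiply a variable by a selected entry. Sets are encoded as products of primes, as in the classical reduction to \textsc{Subset Product}~\cite{GJ}.

\begin{lemma}\label{lem:cover}
Let $\mathcal F_1,\dots,\mathcal F_p$ be lists of $N=2^\beta\ge2$ subsets of $[q]$ each. In time $(pNq)^{O(1)}$ one can construct an \IP{} instance with at most $12p\beta$ variables that is feasible if and only if $[q]$ can be covered by choosing one set from each list.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cover}.
\end{proof}

\begin{corollary}\label{cor:w2}
If \IP{} can be solved in time $2^{o(n)}L^{O(1)}$, then $\FPT=\Wtwo$.
\end{corollary}
\begin{proof}
\textsc{Set Cover}, parameterized by the number $p$ of sets to be chosen, is $\Wtwo$-complete~\cite{Cyg}. Repeat sets until their number $N\ge2$ is a power of two, and apply Lemma~\ref{lem:cover} to $p$ copies of the family. This gives $n\le12p\log N$ variables. For some computable function $F$, the factor $2^{o(n)}$ is at most $F(p)2^{n/p}\le F(p)N^{12}$. Hence \textsc{Set Cover} is in $\FPT$.
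\end{proof}

From now on, an \emph{ILP} is a system of linear inequalities and linear congruences in integer variables. It is \emph{bounded} if its inequalities define a bounded polyhedron. The next lemma converts such a system into the set of full bins of a \BP{} instance.

\begin{lemma}\label{lem:agg}
Let $Y\ne\emptyset$ be the solution set of a bounded ILP with $\nu$ variables and $\mu$ inequalities. In polynomial time one can compute a capacity $B$, distinct sizes $s\in[B-1]^{\mu+2}$, and an injective affine map $\psi\colon\QQ^\nu\to\{c\in\QQ^{\mu+2}:s^\intercal c=B\}$ such that
\[
\psi(Y)=\{c\in\ZZ_{\ge0}^{\mu+2}:s^\intercal c=B\}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:agg}.
\end{proof}

\section{Reduction from \IP{} to \BP}

Fix $r\ge0$ and $m\ge1$, and let $k=2^{r+1}$. By Lemma~\ref{lem:single}, and after adding variables of weight zero, the input has the form
\begin{equation}\label{eq:input}
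\sum_{i\in[2^r]_0}o_i(z^{(i)})=\tau,\qquad z^{(i)}\in\{0,\dots,U\}^m,\qquad\text{where}\quad o_i(z)=\sum_{j=1}^m w_{i,j}z_j
\end{equation}
and all $w_{i,j}$ are non-negative integers. Put
\[
D=\{z\in\ZZ_{\ge0}^m:\one^\intercal z\le mU\},\qquad W=2+mU\max_{i,j}w_{i,j},\qquad H=2kW(mU+1)+1 .
\]
Then $0\le o_i(z)<W$ for all $z\in D$. We use the conventions $z_0=1$ and $w_{i,0}=0$.

A finite sequence of positive integers is \emph{lacunary} if every term is larger than $H$ times the preceding one. Doubly indexed sequences are ordered lexicographically.

\begin{claim}\label{cl:unique}
If $(\omega_t)$ is lacunary and $\sum_t\delta_t\omega_t=0$ for integers $|\delta_t|<H$, then all $\delta_t$ vanish.
\end{claim}
\begin{proof}
Otherwise let $t$ be the last index with $\delta_t\ne0$. The earlier terms contribute less than $(H-1)\omega_t\sum_{j\ge1}H^{-j}=\omega_t$ in absolute value, so the sum is not zero.
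\end{proof}

\subsection{Construction of the ILP}

The solutions of our ILP form $2^r$ pieces. In piece $i$, a solution chooses a vector $z\in D$ and a bit $\chi$. The bit decides which of two coordinates receives the value $o_i(z)$.

\begin{theorem}\label{thm:ilp}
In time $(m2^r\log H)^{O(1)}$ one can compute affine maps $f_i\colon\QQ^m\to\QQ^{m+r+2}$ and $e_i\colon\QQ^m\to\QQ$ for $i\in[2^r]_0$, and a bounded ILP with $m+r+9$ inequalities, with the following properties.
\begin{enumerate}
\item[(i)] The solution set of the ILP is $Y=\{P_i(z,\chi):i\in[2^r]_0,\ z\in D,\ \chi\in\{0,1\}\}$, where
\[
P_i(z,\chi)=\bigl(f_i(z),\ e_i(z),\ (1-\chi)\,o_i(z),\ \chi\,o_i(z),\ \chi\bigr).
\]
\item[(ii)] The first coordinate of $f_i(z)$ is $\sum_{j=0}^m\omega_{i,j}z_j$, and the sequence $(\omega_{i,j})$ is lacunary.
\end{enumerate}
\end{theorem}

We build the maps $f_i$ first. The intermediate systems all have the following shape.

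\begin{definition}[Frame]
A \emph{frame} is an ILP in variables $u=(x,y,v)\in\ZZ\times\ZZ\times\ZZ^{\nu-2}$ that consists of congruences whose moduli divide an integer $\Delta$, and of the $\nu+1$ inequalities
\[
u\ge0,\qquad \sigma^\intercal u\le C,
\]
where $\sigma=(\sigma_x,\sigma_y,\sigma_v)\in[C]^\nu$. We also require that every solution has $y\ge1$.
\end{definition}

All solutions of a frame lie in $[0,C]^\nu$.

\begin{lemma}[Doubling]\label{lem:double}
Consider a frame with $\nu$ variables and solution set $X$. Let $g>2C$ be a multiple of $\Delta$, and put $h=g^2+1$ and $K=4hC^2$. In polynomial time one can construct a frame with $\nu+1$ variables, $C'=h(2C+K)$ and $\Delta'=\Delta hK$, whose solution set is $\Phi_0(X)\cup\Phi_1(X)$. Here $\Phi_0$ and $\Phi_1$ are affine maps of the form
\[
\Phi_0(x,y,v)=(x,\ hy-gx,\ v,\ \ast),\qquad \Phi_1(x,y,v)=(hx+gy,\ y,\ v,\ \ast).
\]
\end{lemma}
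\begin{proof}
Let $\varphi_0(x,y)=(x,hy-gx)$ and $\varphi_1(x,y)=(hx+gy,y)$. Their inverses are
\[
\varphi_0^{-1}(x',y')=\Bigl(x',\frac{y'+gx'}{h}\Bigr),\qquad
\varphi_1^{-1}(x',y')=\Bigl(\frac{x'-gy'}{h},y'\Bigr).
\]
Since $g^2\equiv-1\pmod h$, the conditions $h\mid y'+gx'$ and $h\mid x'-gy'$ are equivalent. Thus both maps send $\ZZ^2$ bijectively onto the same lattice $\{(x',y')\in\ZZ^2:x'\equiv gy'\pmod h\}$. Both are also the identity modulo $\Delta$, because $\Delta\mid g$.

The new variables are $(x',y',v,\ell)$. For $i\in\{0,1\}$, define the affine expressions
\[
u^{(i)}=\bigl(\varphi_i^{-1}(x',y'),v\bigr),\qquad \lambda_i=C-\sigma^\intercal u^{(i)} .
\]
The new frame consists of the old congruences, applied to $(x',y',v)$, and of
\begin{align}
x'&\equiv gy' \pmod h,\tag{C1}\label{C1}\\
h\ell&\equiv h\lambda_0 \pmod{hK},\tag{C2}\label{C2}\\
x',y',v,\ell&\ge0,\tag{C3}\\
\ell&\le\lambda_0+\lambda_1+K.\tag{C4}\label{C4}
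\end{align}
The form $h\lambda_0$ has integer coefficients, and all moduli divide $\Delta'$. After multiplication by $h$, inequality~\eqref{C4} reads
\[
\bigl((h+1)\sigma_x+g\sigma_y\bigr)x'+\bigl((h+1)\sigma_y-g\sigma_x\bigr)y'+2h\,\sigma_v^\intercal v+h\ell\le C'.
\]
Its coefficients are positive, as $h>gC$, and they are at most $2hC\le C'$.

The congruences say that $u^{(0)}$ and $u^{(1)}$ are integral, that both satisfy the old congruences, and that $\ell=\lambda_0+Kt$ for some $t\in\ZZ$. In terms of $t$, the inequalities are
\begin{equation}\label{eq:split}
x',y',v\ge0,\qquad \lambda_0+Kt\ge0,\qquad \lambda_1+K(1-t)\ge0 .
\end{equation}
Let $\Phi_i(u)$ be the point with $u^{(i)}=u$ and $t=i$. This is an affine map of the stated form.

We first show that every solution lies in $\Phi_0(X)\cup\Phi_1(X)$.

\emph{Case 1: $t\le0$.} Then $\lambda_0\ge-Kt\ge0$. The formula for $\varphi_0^{-1}$ shows that $u^{(0)}\ge0$. Hence $u^{(0)}\in X$. Now $-Kt\le\lambda_0\le C<K$ forces $t=0$.

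\emph{Case 2: $t\ge1$.} Then $\lambda_1\ge K(t-1)\ge0$. Write $u^{(1)}=(x,y,v)$. We have $y=y'\ge0$ and $x\ge-gy/h\ge-y/g$. Since $\sigma_x\le C<g/2$,
\[
C\ge\sigma_xx+\sigma_yy\ge(\sigma_y-\sigma_x/g)\,y\ge y/2 .
\]
So $y\le2C<g$, and therefore $x>-1$. As $x$ is an integer, $u^{(1)}\ge0$, and thus $u^{(1)}\in X$. Now $K(t-1)\le\lambda_1\le C<K$ forces $t=1$.

Conversely, let $u=(x,y,v)\in X$ and $i\in\{0,1\}$. The point $\Phi_i(u)$ satisfies all congruences. From $0\le x\le C$ and $1\le y\le C$ we get $hy-gx\ge h-gC\ge1$, and so
\[
0\le x'\le2hC,\qquad 1\le y'\le2hC .
\]
For $t=i$, the last two inequalities of~\eqref{eq:split} are $\lambda_i\ge0$ and $\lambda_{1-i}\ge-K$. The first holds because $u\in X$. For the second, both entries of $\varphi_{1-i}^{-1}(x',y')$ have absolute value at most $2hC$, so
\[
\lambda_{1-i}\ge(C-\sigma_v^\intercal v)-2\cdot C\cdot2hC\ge-K .
\]
Thus $\Phi_i(u)$ is a solution. Finally, we have seen that $y'\ge1$ at all these points, so the new system is a frame.
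\end{proof}

We now apply the lemma repeatedly, starting from a single piece.

\begin{claim}\label{cl:pieces}
In time $(m2^r\log H)^{O(1)}$ one can compute a frame with $m+r+2$ variables and affine maps $f_i$, $i\in[2^r]_0$, such that the solution set is $\bigcup_if_i(D)$ and property (ii) of Theorem~\ref{thm:ilp} holds.
\end{claim}
\begin{proof}
We use induction on $r$.

\emph{Base case.} Let $\omega_j=(2H)^j$ for $0\le j\le m$, and put $C=2+2\omega_mmU$ and $\Delta=C+2$. On non-negative variables $(x,y,z_1,\dots,z_m)$ impose
\[
x\equiv\sum_{j=0}^m\omega_jz_j\pmod\Delta,\qquad y\equiv1\pmod\Delta,\qquad x+y+\sum_{j=1}^m(2\omega_m-\omega_j)z_j\le C .
\]
Since $\omega_j\le2\omega_m-\omega_j$, the inequality confines both sides of each congruence to $[0,C+1]$. Hence the congruences hold as equations. The inequality then becomes $\one^\intercal z\le mU$. So the solution set is $f_0(D)$, where $f_0(z)=(\sum_{j=0}^m\omega_jz_j,1,z)$, and $(\omega_j)$ is lacunary.

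\emph{Inductive step.} Given the frame for $r$, apply Lemma~\ref{lem:double} with $g=4HC\Delta$. The new maps are $\Phi_0\circ f_i$, with index $i$, and $\Phi_1\circ f_i$, with index $2^r+i$.

Write the second coordinate of $f_i(z)$ as $\sum_{j=0}^m\eta_{i,j}z_j$. The set $D$ contains the origin and the unit vectors, and $f_i(D)$ consists of integer points with entries in $[0,C]$. Hence all coefficients of $f_i$, including $\omega_{i,j}$ and $\eta_{i,j}$, are integers of absolute value at most $C$.

The first half of the new sequence is the old sequence $(\omega_{i,j})$. The second half is $(h\omega_{i,j}+g\eta_{i,j})$. Its first term is at least $h-gC>HC$, so it exceeds $H$ times the last term of the first half. Now let $\omega,\hat\omega$ be consecutive old terms, so that $\hat\omega-H\omega\ge1$, and let $\eta,\hat\eta$ be the corresponding coefficients. Then
\[
(h\hat\omega+g\hat\eta)-H(h\omega+g\eta)\ge h-gC(1+H)>0 .
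\]
So the new sequence is lacunary.

\emph{Size.} Let $\Theta=\max\{H,C,\Delta\}$. In one step we have $h\le17\Theta^6$, so $C'\le6h^2C^2$ and $\Delta'=4h^2C^2\Delta$ are at most $\Theta^{26}$. Initially $\log\Theta=O(m\log H)$. Thus all numbers have $O(26^rm\log H)$ bits, which is polynomial in $m2^r\log H$. There are $2r+2$ congruences.
\end{proof}

The next step stores all weights in one rational number. This is the usual nested-interval argument for lacunary sequences.

\begin{claim}\label{cl:alpha}
In time $(m2^r\log H)^{O(1)}$ one can compute $\alpha\in\QQ$ and integers $e_{i,j}$ such that
\[
0\le\alpha\omega_{i,j}-e_{i,j}-\frac{w_{i,j}}W\le\frac1{H-1}\qquad\text{for all }i\in[2^r]_0,\ 0\le j\le m .
\]
\end{claim}
\begin{proof}
Number the pairs $(i,j)$ lexicographically by $t=1,\dots,T$, and let $\alpha_0=0$. Let $\alpha_t$ be the least number of the form $(e_t+w_t/W)/\omega_t$, $e_t\in\ZZ$, that is at least $\alpha_{t-1}$. Then $0\le\alpha_t-\alpha_{t-1}<1/\omega_t$. For $\alpha=\alpha_T$ we obtain
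\[
0\le(\alpha-\alpha_t)\,\omega_t\le\sum_{t'>t}\frac{\omega_t}{\omega_{t'}}\le\frac1{H-1}.
\]
Each $\alpha_t$ lies in $[0,2]$ and has a denominator dividing $W\omega_t$, so all numbers have polynomial length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ilp}]
Take the frame of Claim~\ref{cl:pieces}, which has $m+r+3$ inequalities and first variable $x$. Add integer variables $e,b_0,b_1,\chi$ and the six inequalities
\begin{align}
0&\le W\alpha x-We-b_0-b_1\le\tfrac12,\tag{C5}\label{C5}\\
0&\le b_0\le(W-1)(1-\chi),\tag{C6}\label{C6}\\
0&\le b_1\le(W-1)\chi.\tag{C7}\label{C7}
\end{align}
The resulting ILP is bounded. Since $W\ge2$, constraints~\eqref{C6} and~\eqref{C7} say that $\chi\in\{0,1\}$, $b_{1-\chi}=0$ and $0\le b_\chi<W$.

Let $e_i(z)=\sum_{j=0}^me_{i,j}z_j$. At a solution $f_i(z)$ of the frame, Claim~\ref{cl:alpha} gives
\[
0\le W\alpha x-We_i(z)-o_i(z)\le\frac{W(mU+1)}{H-1}\le\frac12 .
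\]
Hence~\eqref{C5} is equivalent to $We+b_\chi=We_i(z)+o_i(z)$. Both $b_\chi$ and $o_i(z)$ lie in $[W]_0$, so this means $e=e_i(z)$ and $b_\chi=o_i(z)$. The solutions are therefore exactly the points $P_i(z,\chi)$.
\end{proof}

\subsection{Constructing the \BP{} Instance}

We choose a target that forces two solutions from every piece, with vectors $z$ and $U\one-z$. Let
\[
\hat P=\Bigl(\sum_i\bigl(f_i(0)+f_i(U\one)\bigr),\ \sum_i\bigl(e_i(0)+e_i(U\one)\bigr),\ \sum_io_i(U\one)-\tau,\ \tau,\ 2^r\Bigr),
\]
where all sums range over $i\in[2^r]_0$.

\begin{lemma}\label{lem:sum}
Equation~\eqref{eq:input} has a solution if and only if $\hat P$ is a sum of $k$ points of $Y$. Every such sum contains exactly two points $P_i(z,\chi)$ and $P_i(z',\chi')$ for each $i$, and these satisfy $z+z'=U\one$.
\end{lemma}
\begin{proof}
``$\Rightarrow$'': Given a solution $(z^{(i)})_i$, take $P_i(z^{(i)},1)$ and $P_i(U\one-z^{(i)},0)$ for every $i$. Both vectors lie in $D$. Since $f_i$ and $e_i$ are affine and $o_i$ is linear, these $k$ points sum to $\hat P$.

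``$\Leftarrow$'': Suppose that $k$ points of the form $P_i(z,\chi)$ sum to $\hat P$. Let $n_i$ be the number of those with index $i$, and let $Z_{i,j}$ be the sum of their entries $z_j$. Comparing first coordinates yields
\[
\sum_i(n_i-2)\,\omega_{i,0}+\sum_i\sum_{j=1}^m(Z_{i,j}-U)\,\omega_{i,j}=0 .
\]
All coefficients have absolute value at most $kmU<H$. By Claim~\ref{cl:unique}, $n_i=2$ and $Z_{i,j}=U$ for all $i$ and all $j\in[m]$. This proves the second assertion.

For the two points with index $i$, put $z^{(i)}=\chi z+\chi'z'$. Then $0\le z^{(i)}\le z+z'=U\one$. The second-to-last coordinate of the sum gives $\sum_io_i(z^{(i)})=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Apply Lemma~\ref{lem:agg} to the ILP of Theorem~\ref{thm:ilp}. We obtain $d=m+r+11$ sizes $s$, a capacity $B$ and a map $\psi$. Define the multiplicities by
\[
a=k\,\psi(\hat P/k).
\]
As $\psi$ is affine and injective, $\hat P$ is a sum of $k$ points of $Y$ if and only if $a$ is a sum of $k$ points of $\psi(Y)$. If $a\notin\ZZ_{\ge0}^d$, then~\eqref{eq:input} has no solution by Lemma~\ref{lem:sum}, and we output a trivial no-instance.

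Otherwise we output $(B,s,a)$. We have $s^\intercal a=kB$, so a packing into $k$ bins fills every bin exactly. By Lemma~\ref{lem:agg}, the full configurations are the points of $\psi(Y)$. By Lemma~\ref{lem:sum}, the items therefore fit into $k$ bins if and only if~\eqref{eq:input} has a solution. Since $\log H$ is polynomial in $L$, $r$ and $\log m$, the running time is as claimed.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $m=1$ and $r=\lceil\log n\rceil$, Theorem~\ref{thm:red} is a polynomial-time reduction with $2^d<2^{13}n$.

(a) An algorithm with running time $2^{o(2^d)}|I|^{O(1)}$ thus solves \IP{} in time $2^{o(n)}L^{O(1)}$. By Corollary~\ref{cor:w2}, $\FPT=\Wtwo$.

(b) Consider a \textsc{3-SAT} formula with $p$ variables and $O(p^3)$ clauses. For each variable, list the set of clauses satisfied by the value true and the set satisfied by the value false. The formula is satisfiable if and only if one set from each list covers all clauses. Lemma~\ref{lem:cover} and Theorem~\ref{thm:red} give a \BP{} instance with $d=\log p+O(1)$ and $|I|=p^{O(1)}$. Then $|I|^{o(2^d/d)}=2^{o(p)}$, which contradicts ETH.
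\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(a) Let $j(d)=d-\log\kappa(d)$ and $N(d)=\kappa(d)j(d)$. Admissibility gives $j(d)\ge12$ and $j(d)\le j(d+1)\le j(d)+1$. Consequently $d\le N(d)$ and $N(d+1)\le4N(d)$.

For given $d$, put $r=\lfloor\log\kappa(d)\rfloor-1$ and $m=d-r-12$. Then $\kappa(d)/4\le2^r\le\kappa(d)/2$ and $j(d)/12\le j(d)-11\le m\le j(d)$. Hence
\[
N(d)/48\le m2^r\le N(d).
\]
Given an \IP{} instance with $n$ variables, choose the least $d\ge13$ with $m2^r\ge n$. By minimality, $N(d)\le192n$. Theorem~\ref{thm:red} produces, in polynomial time, an instance with $d-1$ sizes and $2^{r+1}$ bins. All of its sizes are smaller than $B$. Add $\kappa(d)-2^{r+1}$ items of size $B$, each of which occupies a bin alone. This is an equivalent instance of $\kappa$-\BP{}, and the assumed algorithm solves it in time $2^{o(N(d))}L^{O(1)}=2^{o(n)}L^{O(1)}$. Corollary~\ref{cor:w2} gives $\FPT=\Wtwo$.

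(b) Packing into $k$ bins is an \IP{} instance with $k(d+1)$ variables: one for the number of items of each size in each bin, and one slack variable per bin. Its length is polynomial in $k$ and $|I|$. The algorithm of~\cite{SE} solves it in time $2^{O(kd)}|I|^{O(1)}$, and a $2^{o(n)}L^{O(1)}$-time algorithm for \IP{} would solve it in time $2^{o(kd)}|I|^{O(1)}$. The converse follows from (a), since $d-\log k\ge\varepsilon d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:support}]
Run the reduction with $m=U=1$, $r=d-12$, all weights zero, and $\tau=0$. The items fit into $k=2^{d-11}$ bins. This is optimal because their total size is $kB$. By Lemma~\ref{lem:sum}, every optimal packing corresponds to $k$ points of $Y$ whose first coordinates are $\omega_{i,0}$ and $\omega_{i,0}+\omega_{i,1}$ for $i\in[2^r]_0$. These numbers are distinct by Claim~\ref{cl:unique}, and $\psi$ is injective.
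\end{proof}

In our reduction from~\eqref{eq:input}, the sizes, the capacity and the number of bins do not depend on $\tau$, and the vector $a$ is an affine function of $\tau$. The reduction accommodates $\Omega(k(d-\log k))$ variables for all $2\le k\le2^{d-12}$. No reduction with these properties can do asymptotically better. The proof combines the parity argument of~\cite{ES} with the idea of the midpoint lemma of Lubin, Vielma and Zadik~\cite{LVZ}.

\begin{proposition}\label{prop:limit}
Fix $d$ sizes, a capacity and a number $k$ of bins. Let $a\colon\QQ\to\QQ^d$ be affine. Suppose that, for every $\tau\in\ZZ$, the vector $a(\tau)$ is a sum of $k$ configurations if and only if $\sum_{j=1}^n2\cdot3^{j-1}z_j=\tau$ has a solution $z\in\{0,1\}^n$. Then $n\le2^d$. If $k\le2^d$, then also $n\le k(d-\log k+2)$.
\end{proposition}
\begin{proof}
For each of the $2^n$ solvable values of $\tau$, fix a packing. Its \emph{colour} is the set of residue classes modulo $2\ZZ^d$ that contain an odd number of its $k$ configurations, counted with multiplicity.

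Suppose that $\tau\ne\tau'$ have the same colour. Then the $2k$ configurations of the two packings can be split into pairs that are congruent modulo $2$. The midpoint of each pair is a configuration, so $a((\tau+\tau')/2)$ is a sum of $k$ configurations. But the integer $(\tau+\tau')/2$ has a ternary digit $1$, whereas solvable values have only the digits $0$ and $2$. This is a contradiction.

So all colours are different, and $2^n\le\sum_{i\le k}\binom{2^d}{i}$. This sum is at most $2^{2^d}$. For $k\le2^d$ it is also at most $(4\cdot2^d/k)^k$.
\end{proof}

\section{Conclusion}

\BP{} with $d$ item sizes is at least as hard as standard-form integer programming with $2^{d-12}$ variables. With $k\le2^{(1-\varepsilon)d}$ bins, it is equivalent to integer programming with $\Theta(kd)$ variables. Our instances fill all bins exactly, so the lower bounds also hold for bin covering and for makespan minimization on identical machines.

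The main open question is whether \BP{} can be solved in time $2^{O(2^d)}|I|^{O(1)}$ for any number of bins. In view of~\cite{SE}, it would suffice to reduce the problem to $2^{O(2^d)}$ integer programs with $O(2^d)$ variables each. Proposition~\ref{prop:limit} is some evidence for a positive answer, but it restricts only one type of reduction. It would also be interesting to know whether $\Wtwo$ can be replaced by a larger class such as $\mathrm{W[P]}$.

\begin{thebibliography}{99}
\bibitem{Cyg} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{ES} F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Oper. Res. Lett.} 34, 2006.
\bibitem{FG} J.~Flum and M.~Grohe. \emph{Parameterized Complexity Theory}. Springer, 2006.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
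\bibitem{GR} M.~X. Goemans and T.~Rothvoss. Polynomiality for bin packing with a constant number of item types. \emph{J. ACM} 67, 2020.
\bibitem{SE} Integer programming in deterministic singly exponential time. Preprint, arXiv:2612.22721, 2026. Independent randomized algorithms of Letwin, Reis and Rothvoss are reported there.
\bibitem{JOP} K.~Jansen, F.~Ohnesorge and L.~Pirotton. A tight double-exponential lower bound for high-multiplicity bin packing. arXiv:2512.02691, 2025.
\bibitem{JOPT} K.~Jansen, F.~Ohnesorge, L.~Pirotton and M.~Tutas. The support of bin packing is exponential. arXiv:2512.02758. Conference version by Jansen, Pirotton and Tutas in \emph{ESA 2025}.
\bibitem{JOS} K.~Jansen, F.~Ohnesorge and B.~Schumacher. A constructive FPT algorithm for integer cone optimization with convex costs. arXiv:2609.31328, 2026.
\bibitem{KW} V.~Kaibel and S.~Weltge. Lower bounds on the sizes of integer programs without additional variables. \emph{Math. Program.} 154, 2015.
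\bibitem{KK} T.~Koana and S.~Kumabe. High-multiplicity bin packing is FPT. arXiv:2609.16923, 2026.
\bibitem{KLMPS} \L.~Kowalik, A.~Lassota, K.~Majewski, M.~Pilipczuk and M.~Soko\l{}owski. Detecting points in integer cones of polytopes is double-exponentially hard. In \emph{SOSA 2024}.
\bibitem{LVZ} M.~Lubin, J.~P. Vielma and I.~Zadik. Mixed-integer convex representability. \emph{Math. Oper. Res.} 47, 2022.
\bibitem{OAI} OpenAI. The exponential time hypothesis is false. Preprint, as cited by A.~Dhar, T.~Randolph and K.~W\k{e}grzycki in arXiv:2611.17311, 2026.
\bibitem{PS} A.~Paz and C.~P. Schnorr. Approximating integer lattices by lattices with cyclic factor groups. In \emph{ICALP 1987}.
\bibitem{Sch} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

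Assign the first $q$ primes to the elements of $[q]$, and let $Q$ be their product. For $j\in[p]$ and $i\in[N]_0$, let $c_{j,i}$ be the product of the primes of the $i$-th set in $\mathcal F_j$. A choice $(i_1,\dots,i_p)$ covers $[q]$ if and only if $Q$ divides $\prod_jc_{j,i_j}$. Put
\[
G=Q^p+1,\qquad V=G^N,\qquad T_j=\sum_{i=0}^{N-1}c_{j,i}\,G^{N-1-i}.
\]

All variables below are non-negative integers. The variables $\pi_1,\dots,\pi_p$ will hold the partial products, and $\pi_0=1$ is a constant. For each $j\in[p]$ we use a fresh set of auxiliary variables, and we write $\rho_0$ for $\pi_{j-1}$. For every $l\in[\beta]$ we impose
\begin{equation}\label{eq:shift}
\rho_{l-1}=\gamma_l+\gamma_l',\qquad \rho_l=\gamma_l+G^{2^{l-1}}\gamma_l',\qquad \gamma_l\le V(1-\chi_l),\qquad \gamma_l'\le V\chi_l .
\end{equation}
We then impose
\begin{equation}\label{eq:window}
T_j\,\rho_\beta=G^N\zeta+G^{N-1}\pi_j+\zeta',\qquad \pi_j\le G-1,\qquad \zeta'\le G^{N-1}-1 .
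\end{equation}

Assume inductively that $\pi_{j-1}\le Q^{j-1}$. The constraints~\eqref{eq:shift} force $\chi_l\in\{0,1\}$ and $\rho_l=G^{\chi_l2^{l-1}}\rho_{l-1}$. Every choice of these bits is feasible, because all values $\rho_l$ stay below $V$. Thus $\rho_\beta=\pi_{j-1}G^{i_j}$, where $i_j=\sum_l\chi_l2^{l-1}$ is an arbitrary element of $[N]_0$. It follows that
\[
T_j\,\rho_\beta=\sum_{i=0}^{N-1}\pi_{j-1}\,c_{j,i}\,G^{N-1-i+i_j}.
\]
Every coefficient is at most $Q^j<G$, so this is an expansion in base $G$. The constraints~\eqref{eq:window} have a unique solution, in which $\pi_j$ is the digit at position $N-1$. That is, $\pi_j=\pi_{j-1}c_{j,i_j}\le Q^j$.

Finally we add one variable $\theta$ and the equation $\pi_p=Q\theta$. The system is now feasible if and only if a covering choice exists.

With one slack variable per inequality, there are $p(6\beta+5)+1\le12p\beta$ variables. In every solution all of them are at most $U=G^{2N}$. All numbers have $O(Np\log Q)=(pNq)^{O(1)}$ bits. \qed

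\subsection{Proof of Lemma~\ref{lem:agg}}\label{app:agg}

\emph{Step 1: Removing the congruences.} The integer solutions of the congruences form a coset of a lattice of rank $\nu$. After an invertible affine change of variables we may therefore assume that
\[
Y=\{\xi\in\ZZ^\nu:A\xi\le b\},\qquad A\in\ZZ^{\mu\times\nu},\quad b\in\ZZ^\mu .
\]
Boundedness gives $\mu>\nu$. By a unimodular change of variables we bring $A$ into column echelon form, so that row $A_i$ involves only $\xi_1,\dots,\xi_i$ for $i\le\nu$.

The polyhedron $\{\xi:A\xi\le|b|+\one\}$, with $|b|$ taken entrywise, is also bounded. Compute an integer $R\ge1$ such that it lies in $[-R,R]^\nu$. Then $\|\xi\|_\infty\le R$ for all $\xi\in Y$.

\emph{Step 2: The map $\psi$.} With the convention $\xi_i=0$ for $i>\nu$, define $\psi(\xi)=(c_0,\dots,c_{\mu+1})$ by
\begin{align*}
c_0&=\xi_1+R,\\
c_i&=(2R+1)(b_i-A_i\xi)+\xi_{i+1}+R\qquad(i\in[\mu]),\\
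c_{\mu+1}&=S-(c_0+\dots+c_\mu).
\end{align*}
Here $S\ge3$ is an integer that bounds $c_0+\dots+c_\mu$ from above on $[-R,R]^\nu$.

If $\xi\in Y$, then $\psi(\xi)\ge0$. If $\xi\in\ZZ^\nu\setminus Y$, let $t=\max_i(A_i\xi-b_i)\ge1$, attained in row $i$. Then $A(\xi/t)\le|b|+\one$, so $\|\xi\|_\infty\le Rt$ and
\[
c_i\le-(2R+1)t+Rt+R<0 .
\]
Hence $\psi(Y)=\psi(\ZZ^\nu)\cap\ZZ_{\ge0}^{\mu+2}$.

The map $\xi\mapsto(c_0,\dots,c_{\nu-1})$ is integral and triangular with ones on the diagonal. It is therefore a bijection of $\ZZ^\nu$, and $\psi$ is injective. The coordinates $c_\nu,\dots,c_\mu$ are then integral affine functions of $c_0,\dots,c_{\nu-1}$. Writing these $\rho=\mu+1-\nu$ relations as $Ec=f$, with $E$ and $f$ integral, we get
\begin{equation}\label{eq:image}
\psi(\ZZ^\nu)=\{c\in\ZZ^{\mu+2}:Ec=f,\ \one^\intercal c=S\}.
\end{equation}

\emph{Step 3: Aggregation.} Let $\eta\ge1$ be an integer bound on the absolute values of the entries of $E$ and $f$, and let $M=4\eta(S+1)$. Put
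\[
s^\intercal=M^\rho\one^\intercal+\sum_{j=1}^\rho M^{j-1}E_j,\qquad B=M^\rho S+\sum_{j=1}^\rho M^{j-1}f_j .
\]
Then $s^\intercal\psi(\xi)=B$ for all $\xi$. Since $\eta\sum_{j=1}^\rho M^{j-1}\le M^\rho/2$, we have $|s_i-M^\rho|\le M^\rho/2$ and $|B-SM^\rho|\le M^\rho/2$. In particular $0<s_i<B$.

Let $c\ge0$ be integral with $s^\intercal c=B$. Then $\one^\intercal c\le2S+1$, and so $|E_jc-f_j|\le\eta(2S+2)<M$ for all $j$. Applying~\eqref{eq:digits} to $s^\intercal c-B=0$ gives $Ec=f$ and $\one^\intercal c=S$. By~\eqref{eq:image} and Step 2, $c\in\psi(Y)$.

\emph{Step 4: The sizes are distinct.} Otherwise $s^\intercal\delta=0$ for a difference $\delta$ of two distinct unit vectors. We have $\one^\intercal\delta=0$, and~\eqref{eq:digits} gives $E\delta=0$. By~\eqref{eq:image}, $\delta=\psi(\xi)-\psi(0)$ for some nonzero $\xi\in\ZZ^\nu$.

Boundedness implies $t=\max_iA_i\xi\ge1$. Then $A(\xi/t)\le\one$, so $\|\xi\|_\infty\le Rt$. For a maximizing row $i$ we get $\delta_i\le-(2R+1)t+Rt\le-2$, a contradiction.

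All steps run in polynomial time. \qed

\end{document}
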